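\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\str}{\lhd}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ld}{\operatorname{lin.d.}}
\newcommand{\trd}{\operatorname{tr.d.}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\spn}{\operatorname{span}}
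\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\dd}{\operatorname{d}}

\begin{document}

\title{Fusions over the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrushovski's fusion, including the collapse to finite Morley rank, is carried out over a divisible abelian group when one of the two structures is the multiplicative group of an algebraically closed field of characteristic zero. We obtain a strongly minimal set with two field structures that have the same multiplication and are not definably isomorphic. We also obtain a field of characteristic zero and Morley rank two whose multiplicative group definably contains that of a field of characteristic $p$. Finally, a strongly minimal group with the definable multiplicity property can be made a definable section of the multiplicative group of a field of finite Morley rank if and only if its finite subgroups are cyclic. This applies to the additive group of an algebraically closed field of characteristic zero.
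\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Hrushovski's fusion over a divisible abelian group. We glue the multiplicative group of an algebraically closed field $L$ of characteristic zero to a second strongly minimal group $A$, in such a way that the result has finite Morley rank. The group $A$ may carry additional structure, in a countable language. We assume that it has the \emph{definable multiplicity property} (DMP), that is, Morley rank and degree are definable in families. We call $A$ \emph{rigid} if every connected definable subgroup of every $A^n$ is given by linear equations with integer coefficients.

\begin{Thm}\label{main}
Let $A$ be a strongly minimal group with the DMP whose finite subgroups are cyclic. After replacing $A$ by an elementarily equivalent structure, there are an algebraically closed field $L$ of characteristic zero and a subgroup $\Gamma$ of $A\times L^\times$ such that $(A,L,\Gamma)$ has finite Morley rank, $A$ is strongly minimal in it, and any one of the following holds.
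\begin{enumerate}
\item[(S)] $\RM(L)=3$, and $\Gamma$ is the graph of a homomorphism from a subgroup of $L^\times$ of rank $2$ onto $A$.
\item[(E)] Provided that $A$ is rigid: $\RM(L)=2$, and $\Gamma$ is the graph of an embedding of $A$ into $L^\times$.
\item[(I)] Provided that $A=K^\times$, with the structure induced by a pure algebraically closed field $K$ of characteristic zero: $\Gamma$ is the graph of an isomorphism $K^\times\to L^\times$, and the fields $K$ and $L$ are not definably isomorphic.
\end{enumerate}
\end{Thm}

The letters stand for section, embedding and isomorphism. The condition on finite subgroups is necessary (Remark~\ref{necessary}).

Hrushovski \cite{Hru92} showed that any two strongly minimal theories with the DMP, in disjoint languages, have a common strongly minimal expansion. Fusion over a common reduct was studied by Hasson and Hils \cite{HH06}, and the case of a vector space over a finite field was settled by Baudisch, Martin-Pizarro and Ziegler \cite{BMZ06}. A divisible group is not $\omega$-categorical, so over it one has to control infinitely many linear relations with a single formula. This difficulty was overcome for Poizat's fields with a subgroup of green points \cite{Poi01} and for their collapse to bad fields by Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW09}. There the second structure is merely a group with a distinguished subgroup. Blossier, Martin-Pizarro and Wagner record in \cite{BMW16} that the fusion over a $\Q$-vector space had not been constructed in general. We know of no earlier fusion of finite rank over a divisible group in which both structures interpret fields.

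The first reason for interest in Theorem~\ref{main} is that it determines several ways in which two fields can interact inside a structure of finite Morley rank.

\begin{Cor}\label{fields}
\begin{enumerate}
\item There is a strongly minimal structure $(D,\cdot,+_1,+_2)$ such that $(D,+_1,\cdot)$ and $(D,+_2,\cdot)$ are fields of characteristic zero which are not definably isomorphic.
\item For each prime $p$ there is a structure of finite Morley rank with infinite definable fields $K$ and $L$, of characteristics $p$ and $0$, and a definable embedding $K^\times\to L^\times$.
\item There is a structure of finite Morley rank with definable fields $K$ and $L$ of characteristic zero, a definable torsion-free subgroup $G$ of $L^\times$, and a definable homomorphism from $G$ onto the additive group $K_+$.
\end{enumerate}
\end{Cor}

Part (1) has no additive analogue, since definable additive endomorphisms of a field of finite Morley rank and characteristic zero are linear. Part (3) should be compared with the known obstructions to isogenies between additive and multiplicative groups, for which see \cite{FITW26}.

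The second reason comes from groups of finite Morley rank. Part (2) yields a connected Frobenius group whose kernel has mixed characteristic. Part (3) shows that a torus over a field of finite Morley rank can have an infinite definable family of connected subgroups. In positive characteristic this is impossible, by Wagner's theorem \cite{Wag01} and the rigidity of good tori (see \cite{Che05}).

Our starting point is an idea of Caycedo \cite{Cay14}. In order to express that a finitely generated substructure is strong, without assuming the Conjecture on Intersections with Tori (CIT), he uses Weak CIT to reduce the question to points of a group of finite rank, and then applies the Mordell--Lang property to that group. Caycedo and Hils \cite{CH15} combined this with the collapse of \cite{BHMW09} to obtain bad fields with torsion. We develop the idea in two directions. First, with suitable weights in the predimension, these two theorems are needed on one side of the fusion only. This is why $A$ can be almost arbitrary; both theorems fail, for instance, for the multiplicative group in characteristic $p$. Second, the uniform form of Mordell--Lang makes the same idea perform the collapse. We simply bound the number of green points in certain definable sets, and the difference sequences of \cite{BMZ06,BHMW09} are not needed. The general scheme of predimension, codes and bounds is Hrushovski's. The need for Kummer genericity in a collapse was pointed out by Roche and dealt with by Hils \cite{Hil12}.

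We do not obtain a fusion of two arbitrary divisible groups, as one side is always $L^\times$. Nor do we decide whether $K_+$ can be a subgroup of $L^\times$, rather than a section.

Section~\ref{sec:str} introduces the structures and their minimal extensions. Section~\ref{sec:th} contains the definability results and the collapse. In Section~\ref{sec:mth} we prove strong minimality and compute ranks. Section~\ref{sec:fields} completes the proof of Theorem~\ref{main} and gives the applications.

\section{Structures}\label{sec:str}

\subsection{Preliminaries}

Let $A$ be as in Theorem~\ref{main}. It is abelian by Reineke's theorem. Its $N$-torsion is finite for each $N$, so it is divisible. Fix an embedding of $\Tor A$ into the group of roots of unity of $\Q\alg$, and let $\Theta$ be its graph. We treat the three parts of the theorem together, using the weights
\[
(\lambda,w)=(2,3)\ \text{ in case (S)},\qquad (2,2)\ \text{ in case (E)},\qquad (1,1)\ \text{ in case (I)}.
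\]
Thus $1\le\lambda\le w$, and $A$ is rigid whenever $\lambda=w$. In case (I), $\Theta$ is the graph of an isomorphism, and the two groups play symmetric roles.

Let $T_A$ be the Morleyised theory of $A$, with constants for a countable model $A_0$. Algebraically closed subsets of its models are again models. We write $\dim$ for Morley rank in $T_A$ and in algebraically closed fields.

A \emph{base} $B$ consists of a model $A_B$ of $T_A$ and an algebraically closed field $L_B$ containing $\Q\alg$, whose elements are also named. The group $H(B)=A_B\times L_B^\times$ is written additively. The two components of a tuple $a\in H(B)^n$ are always denoted by $a'\in A_B^n$ and $a''\in (L_B^\times)^n$. Inside a larger base, $B\gen a$ and $BC$ denote the bases generated by taking algebraic closure in each sort. Independence of bases means independence in each sort. For $C$ finitely generated over $B$ put
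\[
\|C/B\|=\dim(A_C/A_B)+w\trd(L_C/L_B),\qquad \|a/B\|=\|B\gen a/B\|.
\]

For each subspace $S$ of $\Q^n$, fix a surjection $\pi_S:\Z^n\to\Z^{n-\dim S}$ with kernel $S\cap\Z^n$. It acts on $n$-tuples from any abelian group. Its kernels in $A^n$ and $\Gm^n$ are denoted by $S(A)$ and $S(\Gm)$. They are connected of dimension $\dim S$.

\subsection{The predimension function and strong substructures}

A \emph{structure} is a base $M$ together with a divisible subgroup $\Gamma_M$ of $H(M)$ whose torsion subgroup is $\Theta$. We borrow Poizat's colour and call the elements of $\Gamma_M$ \emph{green}. A \emph{substructure} is a base $B\subset M$ with the group $\Gamma_B=\Gamma_M\cap H(B)$. Division points are algebraic, so $\Gamma_B$ is divisible and $\Gamma_M/\Gamma_B$ is a $\Q$-vector space. For a green tuple $a$, we write $\spn(\Gamma_B,a)$ for the preimage in $\Gamma_M$ of the subspace spanned by its coordinates. The least substructure is $O=(A_0,\Q\alg,\Theta)$.

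For $C$ finitely generated over a substructure $B$, define
\[
\delta(C/B)=\|C/B\|-\lambda\ld(\Gamma_C/\Gamma_B)\in\Z\cup\{-\infty\}.
\]
We omit $B$ from the notation when $B=O$. The function $\delta$ is additive in towers. It is also submodular,
\begin{equation}\label{submod}
\delta(CD/D)\le\delta(C/C\cap D),
\end{equation}
because $\|CD/D\|\le\|C/C\cap D\|$ and $\Gamma_C/\Gamma_{C\cap D}$ embeds in $\Gamma_{CD}/\Gamma_D$.

We say that $B$ is \emph{strong} in $M$, and write $B\str M$, if $\delta(C/B)\ge0$ for all $C\subset M$ finitely generated over $B$. Equivalently, $\|a/B\|\ge\lambda n$ for every $a\in\Gamma_M^n$ linearly independent over $\Gamma_B$. The usual consequences of \eqref{submod} and of this reformulation will be used freely:
\begin{itemize}
\item $\str$ is transitive;
\item finite intersections and directed unions of strong substructures are strong;
\item a structure strong in every member of a chain is strong in its union;
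\item if $B\str M$, and $C$ minimises $\delta(C/B)$ among the finitely generated extensions of $B$ in $M$ containing a given finite tuple, then $C\str M$.
\end{itemize}
A finitely generated strong extension $B\str C$ with $\delta(C/B)=0$ is called \emph{prealgebraic}.

\begin{Def}
Let $\CC$ be the class of structures $M$ such that $O\str M$, the projection $\Gamma_M\to L_M^\times$ is injective, and, if $\lambda=w$, the projection $\Gamma_M\to A_M$ is also injective.
\end{Def}

If $E\subset M\in\CC$ is finitely generated, then $0\le\delta(E)\le\|E\|$ and $\ld(\Gamma_E/\Theta)\le\|E\|$.

\subsection{Free amalgams}

Let $B\str B_1$ and $B\str B_2$. Their \emph{free amalgam} is obtained by placing the bases $B_1$ and $B_2$ independently over $B$ and putting $D=B_1B_2$ and $\Gamma_D=\Gamma_{B_1}+\Gamma_{B_2}$.

\begin{Lemm}\label{free}
$D$ is a structure and $B_1,B_2\str D$. If $B_2$ is finitely generated over $B$, then $\delta(D/B_1)=\delta(B_2/B)$.
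\end{Lemm}
\begin{proof}
If $\gamma_i\in\Gamma_{B_i}$ and $\gamma_1+\gamma_2\in H(B_1)$, then $\gamma_2\in H(B_1)\cap\Gamma_{B_2}=\Gamma_B$. So $\Gamma_D$ induces $\Gamma_{B_1}$ on $B_1$, and in particular its torsion is $\Theta$. Let $C\subset D$ be finitely generated over $B_1$ and put $F=C\cap B_2$. Then $\Gamma_C=\Gamma_{B_1}+\Gamma_F$, and $\|C/B_1\|\ge\|F/B\|$ by independence. Hence $\delta(C/B_1)\ge\delta(F/B)\ge0$. The first inequality is an equality when $C=D$. The same argument applies to $B_2$.
\end{proof}

\subsection{Critical pairs}

A \emph{pair} of arity $n\ge1$ is $X=(V,W)$, where $V$ is a global complete $n$-type of $T_A$ and $W$ is an irreducible subvariety of $\Gm^n$, identified with its global generic type. The pair is \emph{defined over} a base $B$ if neither type forks over $B$. In that case a tuple $a$ is \emph{generic in $X$ over $B$} if $a'$ and $a''$ realise the restrictions of $V$ and $W$ to $B$, and we write $X=\loc(a/B)$. Pairs can be translated: $X+t=\loc(a+t/B)$ for $t\in H(B)^n$.

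For $a$ generic in $X$ over $B$ and a subspace $S$ of $\Q^n$, put
\begin{gather*}
f_V(S)=\dim(a'/A_B,\pi_Sa'),\qquad f_W(S)=\trd(a''/L_B,\pi_Sa''),\\
\eps(S)=f_V(S)+wf_W(S)-\lambda\dim S=\|a/B\|-\|\pi_Sa/B\|-\lambda\dim S.
\end{gather*}
These numbers depend only on $X$ and $S$, and are invariant under translation. We call $V$ \emph{free} if no non-trivial integer combination of the coordinates of $a'$ lies in $A_B$, and likewise for $W$. We call $W$ \emph{Kummer generic} if its preimage $[N]^{-1}W$ under the $N$-th power map is irreducible for all $N\ge1$. This implies that $W$ is free, and in particular that $\dim W>0$.

\begin{Fact}[\cite{Hil12,BGH14}]\label{kummer}
If $W$ is free, then for some $N$ the components of $[N]^{-1}W$ are Kummer generic. In an algebraic family of subvarieties of $\Gm^n$, the irreducible Kummer generic members form a definable subfamily.
\end{Fact}

The first assertion is a form of Zilber's Thumbtack Lemma.

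\begin{Def}
A pair is \emph{deficient} if $\eps(S)<0$ for all $S\ne0$. It is \emph{critical} if
\begin{enumerate}[(C1)]
\item $\eps(\Q^n)=0$, and $\eps(S)<0$ whenever $0\ne S\ne\Q^n$;
\item $W$ is Kummer generic and $\dim W<n$;
\item if $\lambda=w$, then $V$ is free.
\end{enumerate}
\end{Def}

\begin{Lemm}\label{iso}
Let $B$ be a substructure of $M_1$ and of $M_2$. Suppose that $a_i\in\Gamma_{M_i}^n$, $i=1,2$, have the same locus $(V,W)$ over $B$, with $W$ Kummer generic. Then there is an isomorphism of bases $B\gen{a_1}\to B\gen{a_2}$ over $B$ which sends $a_1$ to $a_2$ and $\spn(\Gamma_B,a_1)$ onto $\spn(\Gamma_B,a_2)$.
\end{Lemm}
\begin{proof}
Choose green \emph{division systems} $(a_{i,N})_{N\ge1}$, that is, $a_{i,1}=a_i$ and $ka_{i,kN}=a_{i,N}$. Together with $\Gamma_B$, their coordinates generate the two spans. Let $\sigma$ be an isomorphism of the first sorts over $A_B$ with $\sigma a_1'=a_2'$. The differences $\sigma a'_{1,N}-a'_{2,N}$ form a division system of $0$ in $(\Tor A)^n$. Lift it to $\Theta^n$ and add it to $(a_{2,N})$. We then have $\sigma a'_{1,N}=a'_{2,N}$ for all $N$. In the second sort, $a''_{1,N}$ and $a''_{2,N}$ are both generic in the irreducible variety $[N]^{-1}W$. So some field isomorphism over $L_B$ sends $a''_{1,N}$ to $a''_{2,N}$ for all $N$.
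\end{proof}

\begin{Lemm}\label{minimal}
Let $C\ne B$ be a prealgebraic extension of $B$, and suppose that no prealgebraic extension of $B$ lies strictly between them. Then one of the following holds.
\begin{enumerate}[(a)]
\item $C=B\gen\gamma$ with $\gamma$ green, and either $\lambda=w$ and $\gamma'\in A_B$, or $\lambda=1$ and $\gamma''\in L_B$.
\item $C=B\gen a$, where $a$ is a basis of $\Gamma_C$ over $\Gamma_B$ and $\loc(a/B)$ is critical.
\end{enumerate}
\end{Lemm}
\begin{proof}
Let $a$ be a basis of $\Gamma_C$ over $\Gamma_B$. Its length $n$ satisfies $\lambda n=\|C/B\|>0$. By strongness $\|a/B\|\ge\lambda n$, so $C=B\gen a$ and $\eps(\Q^n)=0$ for $(V,W)=\loc(a/B)$. Let $0\ne S\ne\Q^n$ and $C_S=B\gen{\pi_Sa}$. Then $\|C_S/B\|=\lambda(n-\dim S)-\eps(S)$, so $0\le\delta(C_S/B)\le-\eps(S)$. If $\eps(S)$ were $0$, then $C_S$ would contradict minimality. This proves (C1).

Let $\gamma\in\Gamma_C\setminus\Gamma_B$. If $\gamma''\in L_B$, then $0\le\delta(B\gen\gamma/B)\le1-\lambda$. If $\lambda=w$ and $\gamma'\in A_B$, then $0\le\delta(B\gen\gamma/B)\le w-\lambda=0$. In either situation (a) holds, by minimality. If neither occurs for any $\gamma$, then $W$ is free and (C3) holds. Moreover $\dim W<n$, for otherwise $0=\dim V+(w-\lambda)n$, contrary to (C3). By Fact~\ref{kummer}, replacing $a$ by a suitable green division point gives (C2).
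\end{proof}

Conversely, let $X$ be critical and defined over $B\in\CC$. Take $a$ generic in $X$ over $B$, and equip the base $B\gen a$ with the group generated by $\Gamma_B$ and a division system of $a$. We call the result a \emph{generic extension of $B$ by $X$}.

\begin{Lemm}\label{generic}
A generic extension $C=B\gen a$ belongs to $\CC$ and is prealgebraic over $B$. No prealgebraic extension of $B$ lies strictly between $B$ and $C$. Every $\gamma\in\Gamma_C\setminus\Gamma_B$ has $\gamma''\notin L_B$.
\end{Lemm}
\begin{proof}
Since $W$ is free, $\Gamma_C\cong\Gamma_B\oplus\Q^n$ and the last assertion holds. Together with (C3), this gives the injectivity conditions. Let $B\subset F\subset C$. Then $\Gamma_F=\spn(\Gamma_B,\pi_Sa)$ for some $S$, and
\[
\delta(F/B)\ge\|\pi_Sa/B\|-\lambda(n-\dim S)=-\eps(S)\ge0.
\]
If $\delta(F/B)=0$, then either $S=0$ and $F=C$, or $S=\Q^n$ and $F=B$.
\end{proof}

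\section{Theories}\label{sec:th}

\subsection{Intersections with tori and the Mordell--Lang property}

In this subsection, fields are algebraically closed of characteristic zero and definability refers to the field language.

\begin{Fact}[Weak CIT, \cite{Poi01,Zil02}]\label{wcit}
For every algebraic family of irreducible subvarieties $Z$ of $\Gm^n$ there are finitely many proper subtori with the following property. If $J$ is a coset of any subtorus, then every component of $Z\cap J$ of dimension greater than $\dim Z+\dim J-n$ lies in a coset of one of them.
\end{Fact}

We use it in the following familiar form.

\begin{Lemm}\label{defect}
For every definable family $(U_c)$ of subsets of $\Gm^n$ there is a finite set $\Sub$ of subspaces of $\Q^n$ with the following property. Let $c$ lie in a field $F$, let $x$ be a point of $U_c$ in an extension of $F$, and let $R$ be the least subspace such that $\pi_Rx$ is $F$-rational. Then there is $S\in\Sub$ with $R\subset S$ and
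\[
\trd(x/F)-\dim R\le\dim\big(U_c\cap xS(\Gm)\big)-\dim S.
\]
\end{Lemm}
\begin{proof}
We use induction on $n$. Suppose that $S=\Q^n$ does not work. Let $Z$ be a component of the Zariski closure of $U_c$ that contains $x$; these components vary in an algebraic family. The locus of $x$ over $F$ lies in a component of $Z\cap xR(\Gm)$ to which Fact~\ref{wcit} applies. Hence it lies in a coset $x_0S_1(\Gm)$, with $x_0$ rational over $F$ and $S_1$ from a finite list of proper subspaces. Apply the induction hypothesis to the point $x_0^{-1}x$ and the family of sets $x_0^{-1}U_c\cap S_1(\Gm)$ in the torus $S_1(\Gm)$.
\end{proof}

\begin{Fact}[\cite{ESS02}]\label{ess}
Let $c_1,\dots,c_k\in F^\times$. The number of solutions of $c_1x_1+\dots+c_kx_k=1$ with no vanishing subsum, in a subgroup of $(F^\times)^k$ of finite rank $r$, is bounded in terms of $k$ and $r$ alone.
\end{Fact}

Call a definable subset of $\Gm^n$ \emph{thin} if it contains no non-empty Zariski open subset of a coset of a non-trivial subtorus. The uniform Mordell--Lang property is a standard consequence of Fact~\ref{ess}.

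\begin{Lemm}\label{ml}
For every definable family $(U_c)$ and every $r$ there is $m$ such that $|U_c\cap\Delta^n|\le m$ whenever $U_c$ is thin and $\Delta$ is a multiplicative group of rank at most $r$.
\end{Lemm}
\begin{proof}
We may assume $U_c=Z\setminus Z_1$, where $Z_1$ is closed and $Z$ is given by a bounded number of equations of bounded degree. For $x\in U_c\cap\Delta^n$, split each equation into minimal subsums that vanish at $x$. Record the splitting and the ratios of the monomials within each subsum. By Fact~\ref{ess}, there are boundedly many records. The points of $\Gm^n$ with the same ratios as $x$ form a coset $xJ\subset Z$ of an algebraic subgroup $J$, taken from a finite list. Since $x\notin Z_1$ and $U_c$ is thin, $J$ is finite. So each record accounts for boundedly many points.
\end{proof}

\subsection{Codes}

We need to represent types by definable sets, canonically and compatibly with translations. We use a version of the normalisation employed for codes in \cite{Hru92}. The following construction applies to either of the two groups; we write it for $A$.

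Let $\phi(x,y)$ be a formula with $|x|=n$. Let $\Pi$ be the set of $e=(c,t)$ such that $\phi(x,c)$ has Morley degree one and $t\in A^n$. It is definable by the DMP, which also holds for algebraically closed fields \cite{Hru92}. Put $U_e=\phi(x,c)+t$. A global type $V$ \emph{belongs to $\phi$} if the set $\Pi_V$ of those $e\in\Pi$ for which $V$ is the generic type of $U_e$ is non-empty. In that case define
\[
\hat V=\big\{x:\ \dim\{e\in\Pi_V:x\notin U_e\}<\dim\Pi_V\big\}.
\]
The sets $\Pi_V$ and $\hat V$ are uniformly definable from any element of $\Pi_V$, and $\widehat{V+t}=\hat V+t$. Both sets are invariant under the automorphisms that fix $V$. Hence they are definable over any model over which $V$ does not fork, and $\Pi_V$ has a point in that model.

Moreover, $V$ is the unique type of maximal dimension in $\hat V$. To see this, work over such a model. If $x$ realises $V$, then $x\in U_e$ for every $e$ generic in $\Pi_V$ over $x$, so $x\in\hat V$. If $x\in\hat V$, then $x\in U_e$ for some $e\in\Pi_V$ independent from $x$. So $x$ either realises $V$ or has smaller dimension.

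A \emph{code} $\alpha$ consists of two formulas, one for each group, with the same number $n=n_\alpha\ge1$ of variables $x$. A pair $X=(V,W)$ \emph{has code $\alpha$} if $V$ and $W$ belong to these formulas. Every pair has a code, usually many. There is a number $c_\alpha$ such that any pair with code $\alpha$ defined over $B$ is defined over some $E\subset B$ with $\|E\|\le c_\alpha$.

Let $\Sub_\alpha$ be a finite set of subspaces, containing $0$ and $\Q^n$, that satisfies Lemma~\ref{defect} for the family of the sets $\hat W$. In case (I) we require the same for the sets $\hat V$. Put
\[
V^\alpha=\big\{x\in\hat V:\ \dim\big(\hat V\cap(x+S(A))\big)\le f_V(S)\text{ for all }S\in\Sub_\alpha\big\}.
\]
Define $W^\alpha$ in the same way, and let $X^\alpha=V^\alpha\times W^\alpha$.

By additivity of dimension, the fibre $\hat V\cap(x+S(A))$ through a generic point has dimension exactly $f_V(S)$. It follows that $X^\alpha$ contains the generic points of $X$, and that $\eps(S)$ is a definable function of the parameters for each fixed $S$. The sets $X^\alpha$ are uniformly definable, they are definable over any base over which $X$ is defined, and $(X+t)^\alpha=X^\alpha+t$. For $X$ defined over a structure $M$, we write
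\[
X^\alpha(M)=X^\alpha\cap\Gamma_M^n.
\]

The next lemma is the basic estimate. In cases (S) and (E), its proof uses no information about intersections with subgroups in $A^n$.

\begin{Lemm}\label{estimate}
Let $X$ be a pair with code $\alpha$, defined over a base $B$. Assume that it satisfies the definition of a critical pair or that of a deficient pair, with the inequalities $\eps(S)<0$ required only for $S\in\Sub_\alpha$.
\begin{enumerate}
\item $W^\alpha$ is thin and $W$ has finite stabiliser. In case (I) the same is true of $V$.
\item Let $a\in X^\alpha$, and let $R\ne0$ be a subspace such that $\pi_Ra$ lies in $B$. Then $\|a/B\|\le\lambda\dim R$. Equality implies that $R=\Q^n$, that $\eps(\Q^n)=0$, and that $a$ is generic in $X$ over $B$.
\end{enumerate}
\end{Lemm}
\begin{proof}
(1) Suppose that $W^\alpha$ contains a generic point of a coset of a non-trivial subtorus, over a field where both are defined. Lemma~\ref{defect} gives $0\ne S\in\Sub_\alpha$ with $f_W(S)\ge\dim S$. Then $\eps(S)\ge(w-\lambda)\dim S\ge0$. So we are in the critical case with $S=\Q^n$ and $\dim W=n$, contrary to (C2). If $W$ were stabilised by a non-trivial subtorus, the coset through a generic point of $W$ would contradict thinness. In case (I), the same argument for $V$ leads to $\dim V=n$ and hence $\dim W=0$, again contrary to (C2).

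(2) Let $R_0\subset R$ be the least subspace such that $\pi_{R_0}a''$ lies in $L_B$. Lemma~\ref{defect} gives $S\in\Sub_\alpha$ with $R_0\subset S$ and
\[
\trd(a''/L_B)\le f_W(S)-(\dim S-\dim R_0).
\]
Put $k=\dim(R+S)-\dim S$. Since $\pi_{R+S}a'$ lies in $A_B$, we have $\dim(\pi_Sa'/A_B)\le k$. As $a'\in V^\alpha$, it follows that
\[
\dim(a'/A_B)\le k+f_V(S).
\]
Finally, $\dim R=k+\dim(R\cap S)\ge k+\dim R_0$. These three inequalities give
\[
\|a/B\|-\lambda\dim R\ \le\ \eps(S)-(\lambda-1)k-(w-\lambda)(\dim S-\dim R_0)\ \le\ 0.
\]

Suppose that the left side is $0$. Then all the inequalities are equalities and $\eps(S)=0$, so $S=0$ or $S=\Q^n$. If $S=0$, then $k=\dim R>0$. Hence $\lambda=1$, and $a'$ is generic over $B$ in a coset of $R(A)$. This contradicts (1). So $S=\Q^n$, $k=0$, $R_0=R$, and $a'$ realises $V$ over $B$. If $w>\lambda$, the last term forces $R=\Q^n$. If $w=\lambda$, the freeness of $V$ forces it. Thus $\trd(a''/L_B)=\dim W$, and $a$ is generic.
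\end{proof}

\begin{Cor}\label{definable}
Among the pairs with a given code, being critical is a definable condition on the parameters.
\end{Cor}
\begin{proof}
Condition (C2) is definable by Fact~\ref{kummer}. If $A$ is rigid, then $V$ is free exactly when it lies in no coset of a proper connected definable subgroup. By Zilber's indecomposability argument, this holds exactly when the sum of $n$ independent realisations of $V$ has dimension $n$. So (C3) is definable.

Given (C2) and (C3), it suffices to impose (C1) for the finitely many $S\in\Sub_\alpha$. Indeed, let $0\ne R\ne\Q^n$ and let $a$ be generic in $X$ over $B$. Lemma~\ref{estimate}(2), applied over $B\gen{\pi_Ra}$, gives $\eps(R)<0$.
\end{proof}

\begin{Cor}\label{points}
Let $X$ be a pair with code $\alpha$ defined over a substructure $B$ of $M$, and let $a\in X^\alpha(M)$ lie outside $B$.
\begin{enumerate}
\item If $X$ is deficient, then $\delta(B\gen a/B)<0$.
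\item If $X$ is critical, then $\delta(B\gen a/B)\le0$. If equality holds, as it must when $B\str M$, then $a$ is generic in $X$ over $B$ and is a basis of $\Gamma_{B\gen a}$ over $\Gamma_B$.
\end{enumerate}
\end{Cor}
\begin{proof}
Apply Lemma~\ref{estimate}(2) to the least $R$ such that $\pi_Ra$ lies in $B$. Its dimension is $\ld(a/\Gamma_B)$.
\end{proof}

\begin{Cor}\label{translate}
Let $X$ be critical, and suppose that $X$ and $X+t$ are both defined over $B$. Then $t''$ lies in $L_B$. If moreover $B\str M$ and $t\in\Gamma_M^n$, then $t\in\Gamma_B^n$.
\end{Cor}
\begin{proof}
Any two conjugates of $t''$ over $L_B$ differ by an element of the finite stabiliser of $W$. So $t''$ lies in $L_B$. In case (I) the same argument applies to $t'$. In the other cases, a coordinate $\gamma\notin\Gamma_B$ of $t$ would have $\delta(B\gen\gamma/B)\le1-\lambda<0$.
\end{proof}

By Lemmas~\ref{ml} and~\ref{estimate}(1), and the injectivity of $\Gamma\to L^\times$, there are numbers $m_\alpha(r)$ such that
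\begin{equation}\label{mlbound}
|X^\alpha(B)|\le m_\alpha(r)
\end{equation}
whenever $B\in\CC$, $\ld(\Gamma_B/\Theta)\le r$, and $X$ is a critical or deficient pair with code $\alpha$ defined over $B$.

\subsection{Axiomatizing $\CC$}

The following is the counterpart of Caycedo's lemma on the type-definability of strong substructures \cite[Section 3.1]{Cay14}.

\begin{Prop}\label{ultra}
Let $N$ be an ultraproduct of structures $M_i\in\CC$. If $B$ is finitely generated and strong in every $M_i$, then $B\str N$. In particular $N\in\CC$.
\end{Prop}
\begin{proof}
Suppose not. Choose $a\in\Gamma_N^n$ linearly independent over $\Gamma_B$, with $\|a/B\|<\lambda n$ and $n$ minimal. For $S\ne0$, minimality gives $\|\pi_Sa/B\|\ge\lambda(n-\dim S)$. Hence $X=\loc(a/B)$ is deficient. Let $\alpha$ be a code for it. By Corollary~\ref{points}(1), $X^\alpha(M_i)=X^\alpha(B)$ for all $i$, and this set is finite by \eqref{mlbound}. Therefore $X^\alpha(N)=X^\alpha(B)$, which is absurd since $a\in X^\alpha(N)$.

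For the last assertion take $B=O$. The other conditions defining $\CC$ are first-order.
\end{proof}

\subsection{Counting green points}

A critical pair with many green points has many independent generic ones, and these determine the pair.

\begin{Lemm}\label{count}
For every code $\alpha$ and every $h\in\N$ there is a number $N_\alpha(h)$ with the following property. Let $M\in\CC$, and let $X$ be a critical pair with code $\alpha$ defined over some $E\subset M$ with $\|E\|\le h$. Suppose that $|X^\alpha(M)|>N_\alpha(h)$.
\begin{enumerate}
\item There are $a_0,\dots,a_h\in X^\alpha(M)$ such that each $a_i$ is generic in $X$ over $E\gen{a_0,\dots,a_{i-1}}$.
\item $X$ is defined over $O\gen{a_0,\dots,a_h}$.
\item If $B\subset M$ and $X^\alpha(M)\subset(\Gamma_B+\Gamma_E)^n$, then $X-e$ is defined over $B$ for some $e\in\Gamma_E^n$.
\end{enumerate}
\end{Lemm}
\begin{proof}
Put $r=h+2h(1+w)n$ and $N_\alpha(h)=m_\alpha(r)$. Choose $p_0,\dots,p_{2h}\in X^\alpha(M)$ successively, with $p_i$ outside $E_i=E\gen{p_0,\dots,p_{i-1}}$. This is possible by \eqref{mlbound}, because $\ld(\Gamma_{E_i}/\Theta)\le\|E_i\|\le r$ for $i\le2h$. By Corollary~\ref{points}, the sequence $\delta(E_i)$ is non-increasing. It lies between $0$ and $h$, so it drops in at most $h$ of the $2h+1$ steps. In each of the other steps, $p_i$ is generic over $E_i$. This proves (1).

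For (3), write $a_i=b_i+e_i$ with $b_i\in\Gamma_B^n$ and $e_i\in\Gamma_E^n$, and put $B_i=O\gen{b_0,\dots,b_{i-1}}$. Then $\loc(b_i/EB_i)=X-e_i$. The numbers $\|EB_i/B_i\|$, for $0\le i\le h+1$, are non-increasing and lie between $0$ and $h$. So two consecutive ones agree, which means that some $b_i$ is independent from $E$ over $B_i$. For this $i$, the pair $X-e_i$ is defined over $B_i\subset B$. The same argument with all $e_i=0$ proves (2).
\end{proof}

\begin{Lemm}\label{sides}
For every code $\alpha$ there is a number $N'_\alpha$ with the following property. Suppose that the free amalgam $D$ of $B\str B_1$ and $B\str B_2$ lies in $\CC$. If $X$ is a critical pair with code $\alpha$ defined over $D$ and $|X^\alpha(D)|>N'_\alpha$, then some translate of $X$ by an element of $\Gamma_D^n$ is defined over $B_1$ or over $B_2$.
\end{Lemm}
\begin{proof}
Put $c=c_\alpha$, $s=(1+w)n$ and $r=(c+1)s(1+s)$. Let $N'_\alpha$ be the larger of $N_\alpha(c)$ and $N_\alpha(c+2r(1+w))$. Suppose that the conclusion fails.

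By Lemma~\ref{count}(2), $X$ is defined over the base generated by $c+1$ of its green points. Write each of them as the sum of a green tuple from $B_1$ and one from $B_2$, and let $F_0\subset B_2$ be generated over $B$ by the second summands. Then $X$ is defined over $B_1F_0$, and $\|F_0/B\|\le(c+1)s$.

Given $F_k$, suppose that some $a\in X^\alpha(D)$ lies outside $B_1F_k$. Write $a=b_1+b_2$ with $b_i\in\Gamma_{B_i}^n$, and put $F_{k+1}=F_k\gen{b_2}$. Thus $B_1F_{k+1}=B_1F_k\gen a$. The point $a$ is not generic over $B_1F_k$, since otherwise
\[
X-b_1=\loc(b_2/B_1F_k)=\loc(b_2/F_k)
\]
would be defined over $B_2$. By Corollary~\ref{points}, $\delta(B_1F_{k+1}/B_1)<\delta(B_1F_k/B_1)$. Since $B_1\str D$, the process stops after at most $(c+1)s$ steps. At that stage $X^\alpha(D)$ is contained in $B_1F_k$, and
\[
\ld(\Gamma_{B_1F_k}/\Gamma_{B_1})\le\|B_1F_k/B_1\|\le r.
\]

So the coordinates of the points of $X^\alpha(D)$ span a space of dimension at most $r$ modulo $\Gamma_{B_1}$. By symmetry the same holds modulo $\Gamma_{B_2}$. As $\Gamma_{B_1}\cap\Gamma_{B_2}=\Gamma_B$, they span a space of dimension at most $2r$ modulo $\Gamma_B$. Let $E$ be generated by parameters for $X$ and by representatives of a basis of this space, so that $\|E\|\le c+2r(1+w)$. Lemma~\ref{count}(3) gives a green translate of $X$ defined over $B$, a contradiction.
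\end{proof}

\subsection{The class $\CC^\mu$}

Enumerate the codes as $\alpha_1,\alpha_2,\dots$, and put
\[
h_j=2\sum_{i\le j}\big(c_{\alpha_i}+(1+w)n_{\alpha_i}\big),\qquad
\mu(\alpha_j)=\max\big\{N_{\alpha_j}(h_j),\ N'_{\alpha_j},\ m_{\alpha_j}(6)\big\}.
\]
Note that $h_j\ge j$.

\begin{Def}
Let $\CC^\mu$ be the class of $M\in\CC$ such that $|X^\alpha(M)|\le\mu(\alpha)$ for every code $\alpha$ and every critical pair $X$ with code $\alpha$ defined over $M$.
\end{Def}

This class is closed under substructures and directed unions. By Corollary~\ref{definable}, the condition for each $\alpha$ is a first-order sentence, so by Proposition~\ref{ultra} the class is closed under ultraproducts. By \eqref{mlbound}, it contains every $M\in\CC$ with $\ld(\Gamma_M/\Theta)\le6$. Translating a pair by a tuple from $\Gamma_M^n$ preserves its code, its criticality and the size of $X^\alpha(M)$.

\begin{Prop}[Amalgamation]\label{amalg}
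Let $B\str B_1$ and $B\str B_2$, with $B_1,B_2\in\CC^\mu$. If the free amalgam $D$ is not in $\CC^\mu$, then some proper prealgebraic extension of $B$ embeds over $B$ in both $B_1$ and $B_2$.
\end{Prop}
\begin{proof}
Suppose first that $D\notin\CC$. Since $O\str B_1\str D$, an injectivity condition fails. So there are distinct $\gamma_i\in\Gamma_{B_i}$ such that either $\lambda=w$ and $\gamma_1'=\gamma_2'$, or $\gamma_1''=\gamma_2''$. The common coordinate lies in $B$. Neither $\gamma_i$ lies in $B$, because $B_1,B_2\in\CC$.

In the first situation, strongness implies that $\gamma_i''\notin L_B$, that $B\gen{\gamma_i}$ is prealgebraic over $B$, and that its green group is $\spn(\Gamma_B,\gamma_i)$. The two extensions are isomorphic by Lemma~\ref{iso}, with $W=\Gm$. In the second situation, strongness forces $\lambda=1$. We are then in case (I), and the same argument applies with the sorts exchanged.

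Now suppose that $D\in\CC$, and let $X$ be critical with $|X^\alpha(D)|>\mu(\alpha)$. By Lemma~\ref{sides} and symmetry, we may assume that $X$ is defined over $B_1$. As $B_1\in\CC^\mu$, some $a\in X^\alpha(D)$ lies outside $B_1$, and it is generic over $B_1$ by Corollary~\ref{points}. Write $a=b_1+b_2$ with $b_i\in\Gamma_{B_i}^n$. Then $X-b_1=\loc(b_2/B_1)$ is defined over $B$. So we may assume that $X$ itself is defined over $B$.

Repeat the last argument for this $X$. Now both $X$ and $X-b_1$ are defined over $B$, so $b_1\in\Gamma_B^n$ by Corollary~\ref{translate}. Hence $a$ lies in $B_2$ and outside $B$. By symmetry, $X^\alpha(D)$ also has a point in $B_1$ outside $B$. By Corollary~\ref{points} and Lemma~\ref{iso}, these two points generate isomorphic prealgebraic extensions of $B$.
\end{proof}

\begin{Lemm}\label{loose}
Let $B\subset M$ with $B\in\CC^\mu$ and $M\in\CC$. Suppose that $z''$ is algebraically independent over $L_B$ whenever a green tuple $z$ is linearly independent over $\Gamma_B$. Then $M\in\CC^\mu$.
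\end{Lemm}
\begin{proof}
We may assume that $M$ is finitely generated over $B$, so that $m=\ld(\Gamma_M/\Gamma_B)$ is finite. If $\gamma\in\Gamma_M\setminus\Gamma_B$, then the green group of $B\gen\gamma$ is $\spn(\Gamma_B,\gamma)$, and both $B\subset B\gen\gamma$ and $B\gen\gamma\subset M$ satisfy the hypothesis on green tuples. By induction we may therefore assume $m\le1$. Note that $B\str M$, because $w\ge\lambda$.

Suppose that $X$ is critical and $|X^\alpha(M)|>\mu(\alpha)$. Apply Lemma~\ref{count}(3), with $E$ generated by parameters for $X$ and a basis of $\Gamma_M$ over $\Gamma_B$. After a translation, $X$ is defined over $B$. Some point of $X^\alpha(M)$ lies outside $B$, and Corollary~\ref{points} gives $n\le m\le1$. But $0<\dim W<n$.
\end{proof}

\subsection{Maximal structures}

Call $M\in\CC^\mu$ \emph{maximal} if it has no proper prealgebraic extension in $\CC^\mu$.

\begin{Lemm}\label{embed}
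Let $M$ be maximal and $B\str M$. Then every prealgebraic extension $C\in\CC^\mu$ of $B$ embeds in $M$ over $B$, with strong image.
\end{Lemm}
\begin{proof}
If $C\ne B$, then the free amalgam of $M$ and $C$ is a proper prealgebraic extension of $M$, so it is not in $\CC^\mu$. By Proposition~\ref{amalg}, we may identify a proper prealgebraic extension of $B$ in $C$ with one in $M$. It is strong in both. Conclude by induction on $\|C/B\|$.
\end{proof}

\begin{Lemm}\label{algebraic}
If $B\str M\in\CC^\mu$, then every prealgebraic extension of $B$ in $M$ is contained in the model-theoretic algebraic closure $\acl(B)$. Every countable member of $\CC^\mu$ is strong in a maximal structure.
\end{Lemm}
\begin{proof}
It suffices to prove the first assertion for the extensions of Lemma~\ref{minimal}. In case (a), $\gamma$ is determined by its coordinate in $B$. In case (b), $a$ lies in a finite $B$-definable set $X^\alpha(M)$.

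If the second assertion failed for $B$, we could build a continuous chain of length $\omega_1$ in $\CC^\mu$, starting at $B$, whose successor steps are proper prealgebraic extensions. Its union would be an uncountable member of $\CC^\mu$ contained in $\acl(B)$.
\end{proof}

We now fix a particular maximal structure. Let
\[
M_0=O\gen{g,x_1,x_2,\dots,y_1,y_2,\dots},
\]
where $g',x_1,x_2,\dots$ are independent non-algebraic elements of the first sort and $g'',y_1,y_2,\dots$ are algebraically independent elements of the second. Let its green group be generated by $\Theta$ and a division system of $g$. Then $M_0\in\CC^\mu$, and any subset of the displayed generators generates a strong substructure. \emph{From now on, $M$ is a maximal structure with $M_0\str M$.}

Let $G$ be the projection of $\Gamma$ to $L^\times$. Put $Z=G$ in cases (E) and (I), and $Z=\{t\in G:t+1\in G\}$ in case (S).

\begin{Lemm}\label{onto}
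In $M$, the projection $\Gamma\to A$ is onto, and every element of $L$ is a sum of $2w$ elements of $Z$. In case (I), $G=L^\times$.
\end{Lemm}
\begin{proof}
For a finite tuple $u$, let $\dd(u)$ be the least value of $\delta(E)$ over the finitely generated $E\subset M$ containing $u$. Put $\dd(v/u)=\dd(uv)-\dd(u)$. By \eqref{submod}, $\dd$ is submodular. Call $x\in A_M$ \emph{general} if $\dd(x)=1$, and call $x\in L_M$ \emph{general} if $\dd(x)=w$. For general $x$, the substructure $O\gen x$ is strong and its green group is $\Theta$.

Let $u\in L_M$. For every $k$ we have $kw\le\dd(u,y_1,\dots,y_k)\le\dd(u)+\sum_{i\le k}\dd(y_i/u)$. Hence $\dd(y_i/u)=w$ for some $i$. Then $y_i$ and $u-y_i$ are general, and so is $uy_i^{-1}$ if $u\ne0$. In the same way, every element of $A_M$ is a sum of two general elements. It therefore suffices to show that general elements of $A_M$ lie in the projection of $\Gamma$, and that general elements of $L_M$ are sums of $w$ elements of $Z$.

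Take independent non-algebraic elements $a,b$ of the first sort, and a transcendental $t$. Let $P$ be the structure generated by the green point $(a,t)$ in cases (E) and (I), and by the green points $(a,t)$ and $(b,t+1)$ in case (S). Its green group is generated by $\Theta$ and division systems of these points. Then $\delta(P)=1$. A substructure whose green group has rank $m\ge1$ has predimension at least $m+w-\lambda m\ge1$. So every substructure other than $O$ has positive predimension. Hence $P\in\CC^\mu$, and $P$ is prealgebraic over $O\gen a$. Lemma~\ref{embed} gives the assertion about $A_M$.

Let $Q$ be the free amalgam over $O$ of $w$ copies of $P$, with transcendentals $t_1,\dots,t_w$. Both projections are injective on $\Gamma_Q$, which has rank at most $6$. So $Q\in\CC^\mu$. Put $x=t_1+\dots+t_w$. Then $\delta(Q)=w=\delta(O\gen x)$. By Lemma~\ref{embed}, it remains to show that $\delta(F)\ge w$ for every $F\subset Q$ containing $x$.

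Put $e=\trd L_F$ and $m=\ld(\Gamma_F/\Theta)$. The first coordinates of the generators of $\Gamma_Q$ are independent, so
\[
\delta(F)\ge we-(\lambda-1)m.
\]
If $e=w$, the right side is at least $1$, $4-2$ and $9-6$ in cases (I), (E) and (S) respectively, as required. For the other values of $e$, note that each $\gamma\in\Gamma_Q$ satisfies
\[
\frac{d\gamma''}{\gamma''}=\sum_i\rho_i(t_i)\,dt_i,\qquad \rho_i(t_i)\in\Q\,t_i^{-1}+\Q\,(t_i+1)^{-1},
\]
and that the $\rho_i$ all vanish only if $\gamma\in\Theta$.

Suppose $e=1<w$. For $\gamma\in\Gamma_F$ this differential is proportional to $dx$, so $\rho_1(t_1)=\dots=\rho_w(t_w)$. The $\rho_i$ are therefore constant, hence zero. Thus $m=0$ and $\delta(F)\ge w$.

Suppose $e=2$ and $w=3$. Take a non-zero derivation $\partial$ of $L_Q$ vanishing on $L_F$. As $\partial x=0$, we may assume that $\partial t_1$ and $\partial t_2$ are non-zero. The image of the linear map $\gamma\mapsto\partial\gamma''/\gamma''$ contains the planes $\big(\Q\,t_i^{-1}+\Q\,(t_i+1)^{-1}\big)\partial t_i$ for $i=1,2$. These planes are distinct, since the ratios of elements of the $i$-th one generate $\Q(t_i)$. So the kernel has rank at most $6-3$. It contains $\Gamma_F$, whence $m\le3$ and $\delta(F)\ge3$.
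\end{proof}

Fix a non-principal ultrafilter on $\N$, and let $M^*$ be the corresponding ultrapower of $M$. It is $\aleph_1$-saturated, it belongs to $\CC^\mu$, and it satisfies the conclusions of Lemma~\ref{onto}.

\begin{Prop}\label{maximal}
$M^*$ is maximal.
\end{Prop}
\begin{proof}
Otherwise $M^*$ has a minimal proper prealgebraic extension $C\in\CC^\mu$. Case (a) of Lemma~\ref{minimal} is excluded by Lemma~\ref{onto} and the injectivity conditions in $C$. So $C$ is generated by a green basis whose locus $X=(V,W)$ over $M^*$ is critical. Let $\alpha=\alpha_{j_0}$ be a code for $X$, and let $n$ be its arity.

By Corollary~\ref{definable}, $X$ is represented by a sequence of critical pairs $X_i$ with code $\alpha$, defined over $M$, whose two components have the same dimensions as those of $X$. Let $M_i=M\gen{a_i}$, for $i\ge1$, be a generic extension of $M$ by $X_i$. By Lemma~\ref{generic} and the maximality of $M$, we have $M_i\in\CC\setminus\CC^\mu$. So $M_i$ violates the bound for some code $\alpha_{j(i)}$.

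\medskip
\noindent\textbf{Claim 1:} $j(i)\le\max\{j_0,\mu(\alpha)\}$ for all $i$.

\noindent\textbf{Proof of Claim 1.} Put $j=j(i)$ and $\beta=\alpha_j$, and suppose $j\ge j_0$. Let $Y$ be critical with $|Y^\beta(M_i)|>\mu(\beta)\ge N_\beta(h_j)$. Apply Lemma~\ref{count}(3) to the substructure generated by $a_i$ and parameters for $Y$. After a translation, $Y$ is defined over $M$.

Some $b\in Y^\beta(M_i)$ lies outside $M$. By Corollary~\ref{points} and Lemma~\ref{generic}, it is generic over $M$ and is a basis of $\Gamma_{M_i}$ over $\Gamma_M$. Thus $ka_i=qb+\gamma$ for a positive integer $k$, a non-singular integer matrix $q$ and some $\gamma\in\Gamma_M^n$. Let $E_0\subset M$ be generated by $\gamma$ and parameters for $X_i$ and $Y$. Put $E=E_0\gen{a_i}=E_0\gen b$. Then $E$ is independent from $M$ over $E_0$, and
\[
\|E\|\le c_\alpha+c_\beta+2(1+w)n\le h_j.
\]
Lemma~\ref{count}(1) gives points $b_0,\dots,b_{h_j}\in Y^\beta(M_i)$, each generic over $E$ and the preceding ones.

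All of them lie in $M$. Indeed, write $b_l=e+t$ with $e\in\Gamma_E^n$ and $t\in\Gamma_M^n$. If $b_l$ lay outside $M$, it would be generic over $M$, and $Y-t=\loc(e/M)$ would be defined over $E_0$. By Corollary~\ref{translate}, $t''$ would lie in $L_{E_0}$. Then $b_l''$ would lie in $L_E$, contrary to genericity over $E$.

By Lemma~\ref{iso}, for each $l$ there is an isomorphism of bases $E_0\gen b\to E_0\gen{b_l}$ over $E_0$ that sends $\spn(\Gamma_{E_0},b)$ into $\Gamma_M$. The image of $a_i$ is a point of $X_i^\alpha(M)$ which generates $E_0\gen{b_l}$ over $E_0$. These images are pairwise distinct. Hence $j\le h_j<|X_i^\alpha(M)|\le\mu(\alpha)$, which proves the claim.

\medskip
Let $N\supset M^*$ be the ultraproduct of the $M_i$. It lies in $\CC$ by Proposition~\ref{ultra}. By Claim~1, $j(i)$ is almost everywhere constant, so $N\notin\CC^\mu$. Let $a\in\Gamma_N^n$ be the class of $(a_i)$. Since dimension is definable, $a$ is generic in $X$ over $M^*$.

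\medskip
\noindent\textbf{Claim 2:} If $z\in\Gamma_N^m$ and $(a,z)$ is linearly independent over $\Gamma_{M^*}$, then $z''$ is algebraically independent over $L_{M^*}(a'')$.

\noindent\textbf{Proof of Claim 2.} Let $U\subset\Gm^{n+m}$ be the locus of $(a'',z'')$ over $L_{M^*}$. Represent $z$ by tuples $z_i\in\Gamma_{M_i}^m$, and $U$ by varieties $U_i$ over $L_M$ from a single definable family. For almost all $i$ we have $(a_i'',z_i'')\in U_i$ and $\dim U_i=\dim U$. This point has transcendence degree $\dim W$ over $L_M$. Its coordinates generate a group of rank $n$ modulo $L_M^\times$, so its subspace $R_i$ in Lemma~\ref{defect} has dimension $n$. That lemma gives a subspace $S\supset R_i$, which is the same for almost all $i$.

If $S\ne\Q^{n+m}$, then a fixed non-trivial integer combination of $(a_i,z_i)$ has its second coordinate in $L_M$ for almost all $i$. By Lemma~\ref{generic}, this combination lies in $\Gamma_M$, contrary to the independence of $(a,z)$. So $S=\Q^{n+m}$, and the inequality of Lemma~\ref{defect} reads $\dim W-n\le\dim U-(n+m)$. This proves the claim.

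\medskip
By Claim~2, the green group of the substructure $M^*\gen a$ of $N$ is $\spn(\Gamma_{M^*},a)$. By Lemma~\ref{iso}, this substructure is isomorphic to $C$, so it lies in $\CC^\mu$. Claim~2 and Lemma~\ref{loose} now give $N\in\CC^\mu$, a contradiction.
\end{proof}

\section{Model-theoretic properties}\label{sec:mth}

In this section we work inside $M^*$, and write $A$, $L$ and $\Gamma$ for its two sorts and its green group.

\subsection{Strong minimality}

For $B\str M^*$, let $\cl(B)$ be the union of the prealgebraic extensions of $B$ in $M^*$. Call a substructure \emph{closed} if all its proper finitely generated extensions in $M^*$ have positive predimension over it.

If $C_0$ is prealgebraic over $B$ and $B\subset C\str M^*$, then $CC_0$ is prealgebraic over $C$, by \eqref{submod}. It follows that the union defining $\cl(B)$ is directed, so $\cl(B)$ is strong. It also follows that $\cl(B)$ is contained in every closed substructure containing $B$. Moreover $\cl(B)$ is closed: a finite tuple generating an extension of predimension zero, and including a green basis of it, does the same over some member of the directed union. Finally, $\cl(B)\subset\acl(B)$ by Lemma~\ref{algebraic}, so $\cl(B)$ is countable if $B$ is.

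\begin{Rem}\label{step}
Let $B\str M^*$ and $x\in A\setminus\cl(B)$. Every finitely generated extension of $B$ containing $x$ has predimension at least $1$ over $B$. Hence $\delta(B\gen x/B)=1$, the green group of $B\gen x$ is $\Gamma_B$, and $B\gen x\str M^*$.
\end{Rem}

\begin{Lemm}\label{reach}
For every $y\in L$ there is a finite subset of $A$ such that every closed substructure containing it contains $y$.
\end{Lemm}
\begin{proof}
By Lemma~\ref{onto} we may assume $y\in Z$. Choose $a\in A$ with $(a,y)\in\Gamma$, and in case (S) also $b\in A$ with $(b,y+1)\in\Gamma$. Let $B$ be closed and contain these elements. If $y\notin L_B$, then $y$ and $y+1$ are multiplicatively independent modulo $L_B^\times$. So $\delta(B\gen y/B)$ is at most $w-\lambda=0$ in cases (E) and (I), and at most $w-2\lambda<0$ in case (S). This is impossible.
\end{proof}

\begin{Lemm}\label{extend}
Every isomorphism $B_1\to B_2$ between strong substructures of $M^*$ extends to an isomorphism $\cl(B_1)\to\cl(B_2)$.
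\end{Lemm}
\begin{proof}
By Zorn's lemma, take a maximal extension $C_1\to C_2$ with $C_i\subset\cl(B_i)$ strong in $M^*$. If $C_1\ne\cl(B_1)$, then $C_1$ has a proper prealgebraic extension inside $\cl(B_1)$. By Proposition~\ref{maximal} and Lemma~\ref{embed}, the isomorphism extends to it. The image is prealgebraic over $C_2$, so it lies in $\cl(B_2)$. This contradicts maximality. By symmetry, $C_2=\cl(B_2)$ as well.
\end{proof}

\begin{Thm}\label{sm}
The sort $A$ is strongly minimal in $M^*$, and $L\subset\acl(A)$. For every countable $B\str M^*$ we have $\acl(B)\cap A=\cl(B)\cap A$.
\end{Thm}
\begin{proof}
Let $f:B_1\to B_2$ be an isomorphism between countable closed substructures, and let $u_i\in A\setminus B_i$. Such elements exist, since $A$ is uncountable. By Remark~\ref{step} and Lemma~\ref{extend}, $f$ extends to an isomorphism $\cl(B_1\gen{u_1})\to\cl(B_2\gen{u_2})$ sending $u_1$ to $u_2$. By Lemma~\ref{reach}, finitely many such steps bring any given element of $M^*$ into the domain, or into the image. So the isomorphisms between countable closed substructures form a back-and-forth system, and they are elementary.

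In particular, all elements of $A$ outside a countable closed $B$ have the same type over $B$. This gives the last assertion. Every finite set lies in such a $B$, so every definable subset of $A$ is countable or has countable complement. As $M^*$ is $\aleph_1$-saturated, $A$ is strongly minimal. Starting the steps above from $\cl(O)$, and using $\cl\subset\acl$, we see that $L\subset\acl(A)$.
\end{proof}

\subsection{Ranks}

By Theorem~\ref{sm}, the theory of $M^*$ is almost strongly minimal. Its Morley rank is therefore finite and additive. For a finitely generated substructure $E$, let $\RM(E)$ denote the rank of the type of a generating tuple.

\begin{Lemm}\label{rank}
If $E\str M^*$ is finitely generated, then $\RM(E)=\delta(E)$.
\end{Lemm}
\begin{proof}
By Lemma~\ref{reach}, there is a tuple $u=(u_1,\dots,u_m)$ from $A$ with $u_i\notin\cl(O\gen{u_1,\dots,u_{i-1}})$ and $E\subset\cl(O\gen u)$. Choose a subtuple $v=(v_1,\dots,v_l)$ with $v_i\notin\cl(E\gen{v_1,\dots,v_{i-1}})$ and $\cl(E\gen v)=\cl(O\gen u)$. By Remark~\ref{step}, $O\gen u$ and $E\gen v$ are strong, with predimensions $m$ and $\delta(E)+l$. Each lies in a prealgebraic extension of the other, so these numbers are equal. By Theorem~\ref{sm}, $\RM(u)=m$ and $\RM(v/E)=l$. As $u$ and $Ev$ are interalgebraic, $\RM(E)=m-l=\delta(E)$.
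\end{proof}

\begin{Thm}\label{ranks}
$\RM(L)=w$ and $\RM(\Gamma)=1+w-\lambda$.
\end{Thm}
\begin{proof}
Every element of $L$ lies in a finitely generated strong substructure of predimension at most $w$. Every element of $\Gamma$ lies in one of predimension at most $1+w-\lambda$. Lemma~\ref{rank} gives the upper bounds. The substructures $O\gen{y_1}$ and $O\gen g$ of $M_0$ have exactly these predimensions. They are strong in $M$, and hence in $M^*$ by Proposition~\ref{ultra}. So the bounds are attained.
\end{proof}

\section{Two fields}\label{sec:fields}

\subsection{Proof of the main theorem}

It remains to separate the two fields in case (I). Write $A=K^\times$. By Lemma~\ref{onto} and the definition of $\CC$, the group $\Gamma$ is the graph of an isomorphism $\iota:K^\times\to L^\times$.

\begin{Prop}\label{noniso}
In case (I), the fields $K$ and $L$ are not definably isomorphic.
\end{Prop}
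\begin{proof}
A green point with one coordinate in a substructure has predimension at most $0$ over it. So closed substructures are stable under $\iota$ and $\iota^{-1}$. By Theorem~\ref{sm}, countable closed substructures are then algebraically closed in $M^*$.

Suppose that a field isomorphism $\sigma:K\to L$ is definable over a countable closed $B$. For $u\in K^\times\setminus B$, let $E_u$ be the least strong substructure containing $B$, $u$ and $\sigma u$. Since $\sigma u\in\cl(B\gen u)$, it is finitely generated over $B$ and $\delta(E_u/B)=1$.

Choose $x\in K^\times\setminus B$ and $y\in K^\times\setminus\cl(B\gen x)$, and let $z=x+y$ be their sum in the field $K$. For distinct $u,v\in\{x,y,z\}$, the substructure $E_uE_v$ contains $B\gen{x,y}$, which is strong and has predimension $2$ over $B$. Hence
\[
2\le\delta(E_uE_v/B)\le2-\delta(E_u\cap E_v/B).
\]
Thus $E_u\cap E_v=B$, the substructure $E_uE_v$ is strong, and equality holds in \eqref{submod}. The last fact means that $E_u$ and $E_v$ are independent over $B$ and that $\Gamma_{E_uE_v}=\Gamma_{E_u}+\Gamma_{E_v}$. Since $\sigma z=\sigma x+\sigma y$, we also have $E_z\subset E_xE_y$.

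Let $\gamma$ be a basis of $\Gamma_{E_z}$ over $\Gamma_B$, of length $r\ge0$. Write $\gamma=\gamma_x+\gamma_y$ with $\gamma_x\in\Gamma_{E_x}^r$ and $\gamma_y\in\Gamma_{E_y}^r$. In the group $\Ga\times\Gm^r$ over $K$, the points $(x,\gamma_x')$, $(y,\gamma_y')$ and their product $(z,\gamma')$ are pairwise independent over $B$.

We now use a standard observation (see \cite{Zie06}). The three loci have the same dimension, and a translate of the second lies in the stabiliser of the third. So the locus of $(z,\gamma')$ is a coset of a connected algebraic subgroup. Such a subgroup is the product of a subgroup of $\Ga$ and a subtorus. But $z\notin B$, and $\gamma'$ is multiplicatively independent over $A_B$ because $B$ is stable under $\iota$. Hence the subgroup is the whole group, and $\dim(A_{E_z}/A_B)\ge r+1$.

The same argument with $\sigma x$, $\sigma y$ and $\sigma z$ gives $\trd(L_{E_z}/L_B)\ge r+1$. Therefore $\delta(E_z/B)\ge2(r+1)-r\ge2$, a contradiction.
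\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the structure $M^*$ for the relevant weights. The projection $\Gamma\to L^\times$ is injective, and it is onto in case (I). The projection $\Gamma\to A$ is onto, and it is injective in cases (E) and (I). The remaining assertions are Theorems~\ref{sm} and~\ref{ranks} and Proposition~\ref{noniso}.
\end{proof}

\begin{Rem}\label{necessary}
In a group of finite Morley rank, an element of prime order $\ell$ in a definable quotient lifts to an element whose order is a power of $\ell$ (see \cite{BN94}). Finite subgroups of $L^\times$ are cyclic, so no definable section of $L^\times$ contains $(\Z/\ell\Z)^2$. Thus the hypothesis on finite subgroups in Theorem~\ref{main} cannot be weakened.
\end{Rem}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{fields}]
Let $K$ be algebraically closed. With the structure induced by $K$, the groups $K^\times$ and $K_+$ are strongly minimal and have the DMP. The group $K^\times$ is rigid in every characteristic, as the connected definable subgroups of its powers are subtori, and its finite subgroups are cyclic.

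For (1), apply Theorem~\ref{main}(I) and transport the addition of $L$ to $K$ along $\iota$, extended by $0\mapsto0$. For (2), apply (E) to $K^\times$ with $K$ of characteristic $p$. For (3), apply (S) to $K_+$ with $K$ of characteristic zero. In this last case $\Theta=0$, so $G$ is torsion-free.
\end{proof}

\begin{Cor}
For every prime $p$ there is a connected metabelian Frobenius group of Morley rank $4$ whose kernel is the product of an infinite group of exponent $p$ and a non-trivial torsion-free group. It is not linear over any field.
\end{Cor}
\begin{proof}
In the structure constructed for Corollary~\ref{fields}(2), let $K^\times$ act on $K_+$ by multiplication and on $L_+$ through its embedding in $L^\times$. The action on the non-zero elements of $K_+\times L_+$ is free. So $F=(K_+\times L_+)\rtimes K^\times$ is a Frobenius group, and its rank in this structure is $1+2+1$.

The group $F$ is generated by the conjugates of the divisible group $K^\times$, so it has no proper subgroup of finite index. If $F$ were linear, its Zariski closure would be connected and solvable. By the Lie--Kolchin theorem, its derived subgroup $K_+\times L_+$ would be unipotent. But a unipotent group cannot contain both an element of order $p$ and an element of infinite order.
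\end{proof}

Recall from \cite{Fre09} that a divisible abelian group of finite Morley rank is a \emph{pseudo-torus} if none of its definable quotients is definably isomorphic to the additive group of an interpretable field.

\begin{Cor}
There is a field $L$ of characteristic zero and Morley rank $3$ such that $L^\times$ has a connected definable subgroup which is not a pseudo-torus, and $(L^\times)^2$ has an infinite uniformly definable family of connected subgroups.
\end{Cor}
\begin{proof}
Let $\ell:G\to K_+$ be the homomorphism constructed for Corollary~\ref{fields}(3). The group $G$ is divisible, hence connected, and $\ell$ shows that it is not a pseudo-torus. For $c\in K$ put
\[
G_c=\{(x,y)\in G^2:\ \ell(y)=c\,\ell(x)\}.
\]
These subgroups are pairwise distinct because $\ell$ is onto. They are $\Q$-subspaces of $G^2$, hence connected.
\end{proof}

\end{document}
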